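\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\mi}{\mathrm{mid}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\op}[1]{\textsf{#1}}
\newcommand{\capa}{\operatorname{cap}}

\title{Optimal Dynamic Maximal Independent Set\\ with Low Recourse against Adaptive Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider maintaining a maximal independent set (MIS) of a graph with $n$ vertices and at most $m$ edges while an adaptive adversary inserts and deletes edges. In addition to update time we measure \emph{recourse}, the number of vertices that enter or leave the set per update.

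Gupta and Khan (2018) achieved $O(m^{2/3})$ amortized update time, and Chen, Fan, and Zhang (2026) recently improved this to $\Ot(m^{5/8})$. Both algorithms may change polynomially many vertices per update. With constant amortized recourse, the best upper bound known to us was $O(m^{3/4})$, and the best conditional lower bound was $m^{1/2-o(1)}$.

We close this gap at the exponent $2/3$. We give a deterministic algorithm with $\Ot(m^{2/3})$ amortized update time and constant amortized recourse. We prove that every combinatorial algorithm with recourse $m^{o(1)}$ needs $m^{2/3-o(1)}$ time, assuming that no combinatorial algorithm polynomially beats exhaustive search for orthogonal vectors on $N$ vectors of dimension $\sqrt N$. More generally, for $\rho<1/8$, allowing recourse $m^{\rho}$ lowers the exponent by at least $\rho/3$ and, under the same assumption, by at most $8\rho/3$. The optimal exponent for unrestricted recourse remains open.
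\end{abstract}

\tableofcontents

\section{Introduction}

A dynamic graph algorithm keeps a solution valid while edges are inserted and deleted. It incurs two costs. The \emph{update time} is the computation spent on an update. The \emph{recourse}, also called adjustment complexity, is the number of changes made to the solution. Every such change is passed on to whatever uses the solution, so the usual goal is a fast algorithm with constant recourse.

This paper concerns the fully dynamic maximal independent set (MIS) problem. The graph $G=(V,E)$ has $n$ vertices and never more than $m$ edges. The algorithm maintains a set $\M\subseteq V$ that contains no two adjacent vertices and \emph{dominates} all other vertices: each $v\notin\M$ must have a neighbor in $\M$, which we call a \emph{witness} for $v$.

Counting the MIS neighbors of every vertex gives $O(n)$ amortized time and amortized recourse at most two. Assadi, Onak, Schieber, and Solomon~\cite{AOSS18} reached $O(m^{3/4})$ time while keeping the amortized recourse constant. Gupta and Khan~\cite{GK18} lowered the time to $O(m^{2/3})$; see also \cite{DZ18,GKS26}. Their algorithm recomputes the MIS of the high degree vertices after each update, which can change about $m^{1/3}$ vertices. We know of no earlier algorithm for general graphs that combines the exponent $2/3$ with constant recourse.

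For randomized algorithms it matters what the adversary sees. If the updates are fixed in advance, then the random greedy MIS has constant expected recourse~\cite{CHK16} and can be maintained in polylogarithmic time~\cite{BDHSS19,CZ19}. An \emph{adaptive} adversary instead chooses each update after seeing the earlier outputs. Bernstein, Bhattacharya, Fischer, Kiss, and Saranurak~\cite{BBFKS26} showed that such an adversary forces $m^{1/2-o(1)}$ time on every combinatorial algorithm, assuming the combinatorial Boolean matrix multiplication (BMM) hypothesis. Here ``combinatorial'' has its customary informal meaning of not using fast matrix multiplication. Their proof uses only insertions, and for insertions alone $O(\sqrt m)$ time and constant amortized recourse are achievable together~\cite{GK18,GKS26}. Any stronger lower bound must therefore use deletions.

Chen, Fan, and Zhang~\cite{CFZ26} recently broke the $m^{2/3}$ barrier against adaptive adversaries with a randomized algorithm that takes $\Ot(m^{5/8})$ time.\footnote{The notation $\Ot(\cdot)$ hides powers of $\log n$.} It saves time by adding vertices to the MIS on the basis of sampled information and then removing the neighbors that the sample missed. Its analysis allows polynomially many such removals per update. It is natural to ask whether this instability is needed.

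\medskip
\noindent\fbox{\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}
\textbf{Open Problem}\par\smallskip
What is the optimal update time for fully dynamic MIS with constant amortized recourse against an adaptive adversary? Can it match the insertion-only bound $\sqrt m$?
\end{minipage}}

\subsection{Our Results}

We show that the answer is $m^{2/3\pm o(1)}$, where the lower bound is conditional and applies to combinatorial algorithms. The upper bound is one end of a tradeoff.

\begin{theorem}\label{thm:upper}
For every $1\le\gamma\le m^{1/5}$ there is an algorithm that maintains an MIS of an initially empty graph against an adaptive adversary with $O(\gamma)$ amortized recourse and $\Ot(m^{2/3}/\gamma^{1/3})$ amortized update time. Its output is always correct, and the two bounds hold with high probability over polynomially many updates. For $\gamma=1$ the algorithm is deterministic, with constant amortized recourse and $\Ot(m^{2/3})$ amortized update time.
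\end{theorem}

The choice $\gamma=m^{1/8}$ recovers the running time of~\cite{CFZ26}, and the far end of the range gives $\Ot(m^{3/5})$. Our main point is that the case $\gamma=1$ is optimal under the following assumption. In the orthogonal vectors (OV) problem we are given lists $A$ and $B$ of Boolean vectors, and must decide whether some $a\in A$ and $b\in B$ have no common one.

\begin{hypothesis}\label{hyp:ov}
For every $\epsilon>0$, no randomized combinatorial algorithm solves OV on two lists of $D^2$ vectors from $\{0,1\}^D$ in $O(D^{5-\epsilon})$ time.
\end{hypothesis}

\begin{theorem}\label{thm:lower}
Assume Hypothesis~\ref{hyp:ov}, and let $0\le\rho<1/8$ and $\epsilon>0$. No randomized combinatorial algorithm maintains an MIS against an adaptive adversary with amortized recourse $O(m^{\rho})$ and amortized update time $O(m^{2/3-8\rho/3-\epsilon})$.
\end{theorem}

To our knowledge this is the first lower bound above $\sqrt m$ for dynamic MIS. Together with the counting algorithm, the two bounds settle the low-recourse problem at every density.

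\begin{corollary}\label{cor:tight}
Assume Hypothesis~\ref{hyp:ov}, and let $m=\Theta(n^{\mu})$ for a constant $1\le\mu\le2$. Among combinatorial algorithms with amortized recourse $n^{o(1)}$ against an adaptive adversary, the optimal amortized update time is $\min\{n,m^{2/3}\}^{1\pm o(1)}$. In terms of the arboricity $\alpha$, no such algorithm has update time $\Ot(\alpha^{2-\epsilon})$ for a constant $\epsilon>0$.
\end{corollary}

\paragraph{Consequences.}
Under the hypothesis, the following statements hold for combinatorial algorithms.
\begin{itemize}
\item Polynomial recourse is necessary and sufficient for breaking the $m^{2/3}$ barrier. In particular, it cannot be removed from the algorithm of~\cite{CFZ26}. An algorithm with $\Ot(\sqrt m)$ update time would need recourse $m^{1/16-o(1)}$.
\item With constant recourse, deletions raise the exponent from $1/2$ to $2/3$.
\item With constant recourse, randomization gives no polynomial advantage against an adaptive adversary.
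\end{itemize}

\paragraph{The hypothesis.}
Exhaustive search takes $O(D^5)$ time, and the best combinatorial BMM algorithms~\cite{AFKLM24,CLW26} save only a subpolynomial factor. Refuting the hypothesis would give an $O(n^{5-\epsilon})$-time combinatorial algorithm for finding a dominating set of size four. To see this, write down for each pair of vertices the set of vertices that it fails to dominate. The faster algorithms known to us for that problem use fast matrix multiplication~\cite{EG04,FKR24}. The square version of OV, with as many coordinates as vectors, is equivalent to testing whether a graph has diameter two~\cite{GLZ26}, and it has served as a hardness assumption before~\cite{BBDNS26}.

\paragraph{What is not proved.}
We do not determine the optimal exponent when recourse is unrestricted. The known bounds place it between $1/2$ and $3/5$. We also do not derive Theorem~\ref{thm:lower} from the combinatorial BMM hypothesis. Hypothesis~\ref{hyp:ov} implies both that hypothesis and the hardness of square OV, by splitting the lists, but we know no converse and have not seen it stated in this form. Since prominent fine-grained hypotheses have recently been refuted~\cite{AV26}, we stress that the underlying reduction, Lemma~\ref{lem:reduction}, is unconditional.

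\paragraph{Our approach.}
Both bounds come from one operation: finding a high degree witness for a low degree vertex. The algorithm balances these witnesses so that each update causes only $\Ot(m^{1/3})$ searches, each among $m^{1/3}$ neighbors. The lower bound shows that an algorithm can avoid such searches only by changing its output. Each time it does so, the adversary makes it pay many more changes.

\subsection{Further Related Work}

\paragraph{Bounded arboricity.}
Onak, Schieber, Solomon, and Wein~\cite{OSSW20} maintain an MIS deterministically in $O(\alpha^2\log^2 n)$ amortized time on graphs of arboricity $\alpha$. Corollary~\ref{cor:tight} shows that improving their exponent requires polynomial recourse.

\paragraph{Recourse in other symmetry-breaking problems.}
For $(\Delta+1)$-coloring, Gil and Halld\'orsson~\cite{GH26} obtain $\Ot(\sqrt n)$ update time against adaptive adversaries with recourse three. No tension between speed and stability is known there.

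\paragraph{Ideas taken from earlier work.}
The three degree classes, the candidate set, and the sampled edges between middle and high degree vertices come from~\cite{CFZ26}. So does the observation that a sample is safe to reuse until it is first found empty. Our logarithmically many witness buckets and their doubling argument are modeled on~\cite{OSSW20}. There the buckets are used to enlarge the MIS; here removals are charged to disappearing candidates. Joining two copies of an instance to restrict the algorithm's answers is a device from~\cite{BBFKS26}.

\section{Technical Overview}

\subsection{Candidates and Witnesses}

Call a vertex light if its degree is at most $d$, and heavy otherwise. When a light vertex enters or leaves $\M$, it can inform all its neighbors. A heavy vertex can inform its heavy neighbors in $O(m/d)$ time. What remains unknown is whether a light vertex has a heavy neighbor in $\M$. This matters only for the \emph{candidates}, the light vertices outside $\M$ with no light neighbor in $\M$.

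Suppose that light vertices leave $\M$ only when they are endpoints of an update. Then an update creates $O(d)$ candidates. Each scans its neighbors and either records a heavy witness or joins $\M$. The cost is $O(d^2+m/d)$, which is $O(m^{2/3})$ for $d=m^{1/3}$.

The difficulty is that candidates accumulate. One heavy vertex may become the witness of very many of them, and all of these must search again when it leaves $\M$.

\subsection{Balancing the Witnesses}

We give each heavy MIS vertex $O(\log n)$ numbered buckets of capacity $d$, and every candidate occupies a place in a bucket of its witness. A removal then displaces only $\Ot(d)$ candidates. To ensure that a place is always available, we keep the total population of level $j$ at most half that of level $j-1$.

If this condition fails, the candidates at level $j$ try to move down one level. If most succeed, their progress pays for the attempt. Otherwise many candidates have all their MIS neighbors among the vertices that are full at level $j-1$. There is only one full vertex for every $\Omega(d)$ of these candidates. We remove the full vertices from $\M$ and insert the stuck candidates greedily, after which none of them is a candidate. Since an update creates $O(d)$ candidates, it pays for $O(1)$ removals.

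\subsection{Trading Recourse for Time}

With recourse $\gamma$, a search may inspect only a $\Ot(1/\gamma)$ fraction of the neighbors. A candidate that finds no witness joins $\M$ and removes the fewer than $\gamma$ MIS neighbors that it missed. We can afford this only for vertices of very high degree, because there are few of them. The remaining heavy vertices form a middle class and keep informing all their neighbors.

A candidate with many middle MIS neighbors cannot afford to read their list. It also needs no witness until many of them have left, so we set it aside until then. Middle vertices learn about the high ones through a sample of their edges, as in~\cite{CFZ26}.

\subsection{Why the Searches Cannot Be Avoided}

Represent each vector of $A$ by a vertex adjacent to the coordinates in its support, and group these vertices into $D$ cliques of size $D$. For a query $b$, the adversary switches on the coordinates of $b$. It then uncovers the cliques one at a time. If $\M$ contains no vector and no switched-off coordinate, maximality proves that no vector in the uncovered clique is orthogonal to $b$. Thus a few updates check $D$ vectors against $D$ coordinates, in a graph with about $D^3$ edges.

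The algorithm can withhold this proof by putting a vector or a switched-off coordinate into $\M$. We design the graph so that removing any such vertex changes at least $r$ vertices of $\M$. We run two copies of the construction. Whenever the algorithm withholds the proof in both, the adversary joins the two offending vertices by an edge. If $r$ is a few times the algorithm's amortized recourse, this can happen in only a constant fraction of the updates.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Model.}
The graph is simple and initially empty. We assume that $n\ge3$ and that the bound $m\le n^2$ is known. After each update the algorithm reports the vertices whose membership in $\M$ has changed. The adversary sees these reports and nothing else.

An algorithm has amortized update time $T$ and amortized recourse $R$ if, against every adversary that makes at most $u$ updates, it spends at most $Tu+\Ot(n)$ time and reports at most $Ru$ changes. For randomized algorithms $u$ is polynomial in $n$. In Theorem~\ref{thm:upper}, \emph{with high probability} means with probability $1-n^{-a}$ for any chosen constant $a$. In Theorem~\ref{thm:lower} we require only that, with probability at least $2/3$, both bounds hold and all reports are correct. By Markov's inequality, this includes always-correct algorithms whose bounds hold in expectation.

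\paragraph{A tail bound.}
We use one standard estimate.

\begin{lemma}\label{lem:chernoff}
If $Z$ is a sum of independent indicator variables with $\mathbb E[Z]\le\mu$, then $\Pr[Z>2\mu+y]\le e^{-y}$ for all $y\ge0$.
\end{lemma}
\begin{proof}
We have $\mathbb E[e^Z]\le e^{(e-1)\mu}\le e^{2\mu}$. Apply Markov's inequality.
\end{proof}

\section{Dynamic Maximal Independent Set}

Fix $1\le\gamma\le m^{1/5}$ and a sufficiently large constant $c$. Set
\[
 d=(m\gamma)^{1/3},\qquad U=\frac md,\qquad
 p=\min\Bigl\{1,\frac{c\ln n}{\gamma}\Bigr\},\qquad
 L=\lfloor\log_2 n\rfloor+2 .
\]
The target update time is $\Ot(U)$. The range of $\gamma$ gives
\begin{equation}\label{eq:params}
 U=\frac{d^2}{\gamma}=\frac{m^{2/3}}{\gamma^{1/3}},\qquad
 1\le\gamma\le d,\qquad \gamma d\le U .
\end{equation}
When $\gamma=1$ we have $p=1$, and the algorithm makes no random choices.

\subsection{Data Structures}

All sets are stored in balanced search trees with subtree sizes, ordered by vertex identifier. Sets are processed in this order, and all ties are broken by it.

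\paragraph{Degree partition.}
A vertex is \emph{low} if its current degree is at most $d$, \emph{high} if its degree exceeds $U$, and \emph{middle} otherwise. There are at most $2U$ middle vertices and at most $2d$ high vertices. Write $\M_\lo,\M_\mi,\M_\hi$ for the parts of $\M$ in the three classes.

\paragraph{Marks and watchers.}
The execution is divided into \emph{phases}. When a phase begins, every middle vertex \emph{marks} each of its incident edges independently with probability $p$, and no vertex is \emph{exact}. A vertex becomes exact for the rest of the phase when it is an endpoint of an update, or when it joins $\M$ as a middle vertex. Hence a middle vertex that is not exact has had the same edges since the phase began.

A middle vertex $v$ \emph{watches} a high neighbor $x$ if $v$ is exact or $v$ has marked the edge $(v,x)$. Each high vertex stores its high neighbors and its watchers.

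\paragraph{Counters.}
Every vertex $v$ stores
\[
 c_\lo(v)=|N(v)\cap\M_\lo|,\qquad c_\mi(v)=|N(v)\cap\M_\mi|,
\]
and the set $N(v)\cap\M_\mi$. A high vertex also stores $c_\hi(v)=|N(v)\cap\M_\hi|$. For a middle vertex, $c_\hi(v)$ is the number of vertices of $\M_\hi$ that it watches. Low vertices have no third counter.

\paragraph{Candidates and buckets.}
The \emph{candidate set} is
\[
 C=\{v\notin\M : v\text{ is low and }c_\lo(v)=0\}.
\]
Each $x\in\M_\mi\cup\M_\hi$ has \emph{buckets} $B(x,1),\dots,B(x,L)$. Each of them holds at most $\capa(x)$ candidates, where
\[
 \capa(x)=\lceil d\rceil\ \text{ if $x$ is middle},\qquad
 \capa(x)=\lceil d/\gamma\rceil\ \text{ if $x$ is high}.
\]
A bucket with exactly $\capa(x)$ members is \emph{full}. Every candidate $v$ is in one of three states:
\begin{itemize}
\item \emph{assigned} to one bucket $B(x,j)$ with $x\in N(v)$, in which case $j$ is its \emph{level};
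\item \emph{parked}, which requires $c_\mi(v)>d/\gamma$;
\item \emph{waiting}.
\end{itemize}
We store the candidates of each level $j$ and their number $n_j$. A vertex that enters $C$ starts out waiting. A vertex that leaves $C$ loses its state, including any place in a bucket.

Initially $\M=V$, all vertices are low, and the first phase begins.

\subsection{Algorithm Description}

\subsubsection{Basic Operations}

\paragraph{\op{Remove}$(x)$.}
Delete $x$ from $\M$. If $x$ is low or middle, scan $N(x)$ and update the counters and $C$. If $x$ is high, update the counters of its high neighbors and its watchers. Every member of a bucket of $x$ becomes waiting. So does every parked vertex whose counter $c_\mi$ has dropped to at most $d/\gamma$.

\paragraph{\op{Add}$(v)$.}
This operation requires $v\notin\M$ and $c_\lo(v)=c_\mi(v)=0$. If $v$ is high, it also requires $c_\hi(v)=0$.

If $v$ is low or middle, first scan $N(v)$ and call \op{Remove} on every neighbor in $\M_\hi$. We call these \emph{forced removals}. Then put $v$ into $\M$, and update the counters and $C$ by the same scans as in \op{Remove}. If $v$ is middle, make it exact and update the watcher lists of its high neighbors.

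\paragraph{\op{Probe}$(v)$.}
This operation is applied to a candidate with $c_\mi(v)\le2d/\gamma$. If $p=1$, inspect all neighbors of $v$. Otherwise inspect $\lceil pd\rceil$ neighbors, if there are any, drawn uniformly and independently with fresh random bits. Return all of $N(v)\cap\M_\mi$ together with the inspected vertices that lie in $\M_\hi$.

\subsubsection{Preparation}

To process the insertion or deletion of an edge $(s,t)$, do the following.
\begin{enumerate}[(1)]
\item Call \op{Remove} on each of $s,t$ that belongs to $\M$.
\item Insert or delete the edge. Reclassify $s$ and $t$, and make both exact.
\item Bring the data of $s$ and $t$ up to date, including their entries in the lists of their neighbors. Discard their candidate states. If either one is now a candidate, treat it as newly entering $C$.
\end{enumerate}
Neither endpoint is in $\M$ during step (2), so that step changes no counter of any other vertex.

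\subsubsection{Restoring Maximality}

After preparation, repeatedly apply the first of the following rules that is applicable. When none is, report the net changes to $\M$.
\begin{enumerate}[(R1)]
\item If at least $d$ vertices are exact, begin a new phase. Draw new marks, and recompute the watcher lists and the counters $c_\hi$ of the middle vertices.
\item If $n_j>n_{j-1}/2$ for some $2\le j\le L$, call \op{Rebalance}$(j)$ for the smallest such $j$.
\item If some candidate $v$ is waiting, call \op{Place}$(v)$.
\item If some middle or high vertex $v\notin\M$ has $c_\lo(v)=c_\mi(v)=c_\hi(v)=0$, call \op{Add}$(v)$.
\end{enumerate}
In (R3) and (R4) we take the eligible vertex with the smallest identifier.

\paragraph{\op{Place}$(v)$.}
If $c_\mi(v)>2d/\gamma$, park $v$. Otherwise let $W=\op{Probe}(v)$. If $W=\emptyset$, call \op{Add}$(v)$. If $W\neq\emptyset$, assign $v$ to a non-full bucket $B(x,j)$ with $x\in W$ and $j$ as small as possible.

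\paragraph{\op{Rebalance}$(j)$.}
Let $P$ be the set of candidates at level $j$.
\begin{enumerate}[(1)]
\item Process each $v\in P$. If $c_\mi(v)>2d/\gamma$, take $v$ out of its bucket and park it. Otherwise call \op{Probe}$(v)$. If it returns a vertex $x$ such that $B(x,j-1)$ is not full, move $v$ to that bucket.
\item Let $P'\subseteq P$ consist of the vertices still at level $j$. If $|P'|\le|P|/2$, return.
\item Otherwise \emph{retire} $P'$ as follows. Let $S$ be the set of all $x$ for which $B(x,j-1)$ is full, and call \op{Remove} on every $x\in S$. Then process each $v\in P'$, calling \op{Add}$(v)$ if $v$ is still a candidate.
\end{enumerate}

\subsection{Proof of Correctness}

Everything in this subsection holds for all outcomes of the random choices.

\begin{lemma}\label{lem:invariants}
Every operation above is well defined. The set $\M$ is always independent. After preparation and after each application of a rule, the data structures satisfy their definitions.
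\end{lemma}
\begin{proof}
We first check the requirements of \op{Add}. In (R4) they are tested directly. In \op{Place}, the vertex is a candidate, so $c_\lo(v)=0$. The probe returns all middle MIS neighbors, so $W=\emptyset$ implies $c_\mi(v)=0$.

Now consider a vertex $v\in P'$ in a retirement. Its probe returned all its middle MIS neighbors, and each of them had a full bucket at level $j-1$. These buckets only gain members during step (1), so all these neighbors belong to $S$. No middle vertex is added during \op{Rebalance}. Thus $c_\mi(v)=0$ once $S$ is removed. Also $c_\lo(v)=0$ if $v$ is still a candidate.

The counters $c_\lo$ and $c_\mi$ count all low and middle MIS neighbors. High MIS neighbors are either counted in full or removed by \op{Add}. An edge is inserted only while both endpoints are outside $\M$. Hence $\M$ remains independent.

\op{Place} is called only when (R2) does not apply. At that time $n_L\le n/2^{L-1}<1$, so all buckets at level $L$ are empty and a place exists. A bucket member keeps its edge to the owner of the bucket, because edges are deleted only between vertices outside $\M$. For the same reason, no vertex changes class while it is in $\M$. All other changes to the counters, lists, and states are carried out explicitly.
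\end{proof}

The next lemma proves termination and is also the basis of the running time analysis.

\begin{lemma}\label{lem:counts}
Consider the execution up to the end of any application of a rule. Suppose that it includes $u$ updates and $K$ forced removals.
\begin{enumerate}[(a)]
\item Vertices enter $C$ at most $6du$ times.
\item The retired sets $P'$ have total size at most $6du$. The corresponding sets $S$ contain, in total, at most $30u$ middle vertices and at most $30\gamma u$ high vertices.
\item There are at most $32u$ calls to \op{Add} on low or middle vertices, and at most $34u/d$ applications of (R1).
\item There are at most $62\gamma u+K$ calls to \op{Remove}, and at most as many to \op{Add}.
\item Candidates become waiting $O(Ld(u+K/\gamma))$ times.
\item The sets $P$ in all calls to \op{Rebalance} have total size $O(L^2d(u+K/\gamma))$.
\end{enumerate}
\end{lemma}
\begin{proof}
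(a) The rules never remove a low vertex from $\M$ and never change a class. So vertices enter $C$ only during preparation. Each endpoint causes at most $d+1$ entries in step (1) and at most one in step (3). The total per update is at most $2d+4\le6d$.

(b) After a retirement, every vertex of $P'$ is in $\M$ or has a neighbor in $\M_\lo$. Hence it has left $C$, and (a) gives the first claim. When the call began, level $j-1$ had fewer than $2|P|$ members. It gained at most $|P\setminus P'|<|P|/2$ in step (1). Therefore
\[
 \sum_{x\in S}\capa(x)<\tfrac52|P|<5|P'| .
\]
Over all retirements, the capacities of the removed vertices sum to at most $30du$. Each middle vertex contributes at least $d$, and each high vertex at least $d/\gamma$.

(c) Consider the number of low and middle vertices outside $\M$, which starts at zero. It grows by at most two in each preparation, and by one for each middle vertex in a set $S$. Each call to \op{Add} on a low or middle vertex reduces it by one. So there are at most $2u+30u$ such calls. Vertices therefore become exact at most $34u$ times, and each completed phase contains at least $d$ of these events.

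(d) Preparation makes at most $2u$ removals, and retirements make at most $30u+30\gamma u$. The remaining removals are forced. Since $\M=V$ initially, every addition of a vertex is preceded by a removal of it.

(e) A candidate becomes waiting in one of three ways. First, it may enter $C$, which happens at most $6du$ times.

Second, the owner of its bucket may be removed. There are at most $32u$ middle removals, each releasing at most $2Ld$ candidates. There are at most $32\gamma u+K$ high removals, each releasing at most $2Ld/\gamma$.

Third, it may cease to be parked. Its counter $c_\mi$ has then been decremented more than $d/\gamma$ times since it was parked. Only middle removals cause such decrements, and each causes at most $U$. So this happens at most $32uU\gamma/d=32du$ times, by~\eqref{eq:params}.

(f) An unassigned candidate enters a bucket only through \op{Place}, and (e) bounds the number of these calls. Whenever a vertex belongs to a set $P\setminus P'$, it moves down a level or is parked. This happens at most $L$ times per placement. In each call to \op{Rebalance}, either $|P|\le2|P\setminus P'|$, or $P'$ is retired and $|P|<2|P'|$. The claim follows from (b) and (e).
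\end{proof}

\begin{lemma}\label{lem:correct}
During $u$ updates, the number of rule applications is bounded by a fixed polynomial in $n$ and $u$. At the end of each update, $\M$ is an MIS.
\end{lemma}
\begin{proof}
Each call to \op{Add} on a low or middle vertex forces at most $2d$ removals, so $K\le64du$. Every call to \op{Rebalance} has $P\neq\emptyset$. Parts (c), (f), (e), and (d) of Lemma~\ref{lem:counts} now bound the applications of (R1), (R2), (R3), and (R4), respectively.

Suppose that no rule applies. A middle or high vertex outside $\M$ has a positive counter, and hence a neighbor in $\M$. A low vertex outside $\M$ has a neighbor in $\M_\lo$, is parked, or is assigned. It is dominated in each case. Independence is part of Lemma~\ref{lem:invariants}.
\end{proof}

\subsection{Probabilistic Properties against Adaptive Adversaries}

We need two facts: watcher lists are short, and forced removals are few. In both proofs we take a union bound over events whose number is polynomial in $n$, by Lemma~\ref{lem:correct}. That polynomial does not depend on $c$.

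\begin{lemma}\label{lem:watchers}
With high probability, every high vertex has $\Ot(U/\gamma)$ watchers at all times. If $p=1$, this holds always.
\end{lemma}
\begin{proof}
Condition on the history before a phase, and fix any vertex $x$. At most $2U$ middle vertices are adjacent to $x$ when the phase begins, and each marks its edge to $x$ independently. By Lemma~\ref{lem:chernoff}, more than $4pU+c\ln n$ of them do so with probability at most $n^{-c}$. For $p=1$ this is impossible.

Every other watcher of $x$ during the phase is exact. Preparation makes at most two vertices exact, and a rule application makes at most one. Rule (R1) therefore keeps the number of exact vertices below $d+2$. Finally, $pU=\Ot(U/\gamma)$, and $d\le U/\gamma$ by~\eqref{eq:params}.
\end{proof}

\begin{lemma}\label{lem:forced}
With high probability, every call to \op{Add} makes fewer than $\gamma$ forced removals. If $p=1$, there are no forced removals.
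\end{lemma}
\begin{proof}
\textbf{Low vertices.}
Associate a set $X$ with each call \op{Probe}$(v)$. In \op{Place}, let $X=N(v)\cap\M_\hi$. In \op{Rebalance}$(j)$, let $X$ consist of those $x\in N(v)\cap\M_\hi$ for which $B(x,j-1)$ is not full at the time of the probe.

Suppose that the same procedure goes on to call \op{Add}$(v)$. Then the probe inspected no vertex of $X$. Moreover, all forced removals of this call lie in $X$. This is immediate for \op{Place}. In \op{Rebalance}, the other high MIS neighbors of $v$ belong to $S$ and have already been removed.

If $p=1$, the probe inspects every neighbor, so $X=\emptyset$. Otherwise, $X$ is determined before the probe draws its fresh random bits. If $|X|\ge\gamma$, the probe misses $X$ with probability at most $(1-\gamma/d)^{pd}\le e^{-p\gamma}=n^{-c}$.

\smallskip
\noindent\textbf{Middle vertices.}
A middle vertex $v$ is added only by (R4), and only when $c_\hi(v)=0$. If $v$ is exact or $p=1$, it watches all its high neighbors, and there are no forced removals. It remains to consider $p<1$ and a vertex $v$ that is not exact when it is added.

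Fix a phase and a vertex $v$ that is middle when the phase begins. Condition on the earlier history, on the adversary's random bits, and on all later random bits of the algorithm except the marks of $v$ in this phase. Define a \emph{reference execution} in which (R4) ignores $v$. Stop it when the phase ends, when $v$ becomes exact, or when it reports a set that is not maximal.

The marks of $v$ affect only $c_\hi(v)$ and the presence of $v$ in watcher lists. These affect only whether (R4) may select $v$. Hence the graph and the set $\M$ in the reference execution do not depend on the marks. Furthermore, until the real execution selects $v$, it makes the same choices and reports as the reference execution, and so it receives the same updates.

Number the moments at which the algorithm looks for an applicable rule. Let $X_i$ be the set $N(v)\cap\M_\hi$ at moment $i$ of the reference execution. This set is fixed by our conditioning. If the real execution selects the non-exact vertex $v$ at moment $i$, then its forced removals are exactly $X_i$, and $v$ has marked no edge to $X_i$. When $|X_i|\ge\gamma$, the latter event has probability at most $(1-p)^{\gamma}\le n^{-c}$. Take a union bound over $i$, $v$, and the phase.
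\end{proof}

\subsection{Runtime Analysis}

Assume that the conclusions of Lemmas~\ref{lem:watchers} and~\ref{lem:forced} hold. By Lemma~\ref{lem:counts}(c), the number of forced removals in $u$ updates is $K\le32\gamma u$.

\begin{lemma}\label{lem:time}
Processing $u$ updates takes $\Ot(uU)$ time.
\end{lemma}
\begin{proof}
We bound each kind of work using Lemma~\ref{lem:counts}. The sets of vertices eligible for (R3) and (R4) are updated whenever a counter or state changes. Finding the applicable rule thus takes $\Ot(1)$ time.

\emph{Preparation.}
If an endpoint is high both before and after the update, its counters do not change, and only the entry for the other endpoint changes in its lists. Any other endpoint has degree at most $U+1$. A scan of its neighbors then rebuilds its data and its entries in their lists. Apart from \op{Remove}, preparation takes $\Ot(U)$ time per update.

\emph{Changes to $\M$.}
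There are $O(u)$ additions and removals of low and middle vertices, and each scans at most $U$ neighbors. There are $O(\gamma u)$ additions and removals of high vertices. Each visits at most $2d$ high neighbors and $\Ot(U/\gamma)$ watchers. Since $\gamma d\le U$, the total is $\Ot(uU)$. Releasing bucket members costs $\Ot(1)$ each, and hence $\Ot(du)$ in total.

\emph{Probes and buckets.}
\op{Place} and \op{Rebalance} together process $O(L^2du)$ candidates. A probe reads at most $2d/\gamma+\lceil pd\rceil$ vertices, and at most $L$ buckets are examined for each. So a candidate costs $\Ot(d/\gamma)$ time, and the total is $\Ot(ud^2/\gamma)=\Ot(uU)$. In a retirement, $S$ is found by scanning level $j-1$, which has $O(|P|)$ members.

\emph{Phases.}
Rule (R1) is applied $O(u/d)$ times and takes $\Ot(m)$ time. The total is $\Ot(um/d)=\Ot(uU)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
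Lemma~\ref{lem:correct} gives correctness. Lemma~\ref{lem:time} and~\eqref{eq:params} give the update time. The total recourse is at most the number of calls to \op{Add} and \op{Remove}, which is $O(\gamma u)$ by Lemma~\ref{lem:counts}(d). For $\gamma=1$ we have $p=1$. The algorithm is then deterministic, and Lemmas~\ref{lem:watchers} and~\ref{lem:forced} hold for update sequences of any length.
\end{proof}

\section{The Lower Bound}

Let $A$ and $B$ be lists of $D^2$ vectors from $\{0,1\}^D$, where $D\ge2$. Put $\ell=\lceil\log_2D\rceil$, and let $r$ be an integer with $1\le r\le D$.

\subsection{The Graph}

Split $A$ into groups $A_1,\dots,A_D$ of size $D$. Number the entries of each group from $0$ to $D-1$, and let $\beta_j(a)$ be the $j$-th bit of the number of $a$, for $j\in[\ell]$. Two entries of the same group differ in some bit.

In addition to the $D$ coordinates of the vectors, introduce one \emph{selector} coordinate $z_i$ for each group. For $a\in A_i$, define
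\[
 \sigma(a)=\{k\in[D]:a_k=1\}\cup\{z_i\}.
\]
At any time each of the $2D$ coordinates is \emph{on} or \emph{off}.

\paragraph{Vertices.}
One \emph{copy} of the construction has
\begin{itemize}
\item a \emph{vector vertex} $a$ for each entry of $A$;
\item a \emph{coordinate vertex} $(k,j,\beta,h)$ for each of the $2D$ coordinates $k$ and all $j\in[\ell]$, $\beta\in\{0,1\}$, and $h\in[r]$;
\item $r$ private \emph{guards} for each coordinate vertex.
\end{itemize}

\paragraph{Edges.}
Each group $A_i$ is a clique. A vector vertex $a$ is adjacent to $(k,j,\beta,h)$ exactly when $k\in\sigma(a)$ and $\beta=\beta_j(a)$. A vertex of coordinate $k$ is adjacent to its guards exactly when $k$ is off. There are no other edges inside a copy. In particular, all neighbors of a vertex of an on coordinate are vector vertices.

\paragraph{Size.}
The graph $G$ consists of two copies with the same coordinates on, together with at most one temporary edge between them. A copy has at most $D^3/2$ clique edges, at most $2D^3\ell r$ edges between vectors and coordinates, and at most $4D\ell r^2$ guard edges. So $G$ has
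\begin{equation}\label{eq:size}
 n_0=2D^2+8D\ell r(r+1)\ \text{ vertices and at most }\ m_0=14D^3\ell r\ \text{ edges}.
\end{equation}
Switching one coordinate in both copies takes $4\ell r^2$ updates.

\subsection{Adversary Description}

The adversary first builds $G$ with all coordinates on. It then takes the vectors $b\in B$ one at a time. For each $b$ and each $i=1,\dots,D$, it answers the \emph{query} $(b,i)$: does $A_i$ contain a vector orthogonal to $b$?

To begin the query, it switches coordinates so that the on coordinates are exactly
\[
 \{k\in[D]:b_k=1\}\cup\{z_{i'}:i'\neq i\}.
\]
Call a vertex of $\M$ \emph{offending} if it is a vector vertex or a vertex of an off coordinate. The adversary repeats the following steps until the query is answered.
\begin{enumerate}[(1)]
\item If one of the two copies has no offending vertex, answer \emph{no}.
\item Otherwise choose an offending vertex in each copy as its \emph{target}. Choose a vertex of $A_i$ only if that copy has no other offending vertex.
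\item If a target belongs to $A_i$ and is orthogonal to $b$, answer \emph{yes}.
\item Otherwise insert an edge between the two targets, and then delete it. We call this pair of updates a \emph{challenge}.
\end{enumerate}

\subsection{Proof of Correctness}

In the next two lemmas we assume that every reported set is an MIS.

\begin{lemma}\label{lem:answers}
Every answer to a query is correct.
\end{lemma}
\begin{proof}
A yes answer is verified directly. For a no answer, consider the copy with no offending vertex. Each $a\in A_i$ in this copy lies outside $\M$, so it has a neighbor in $\M$. That neighbor must be a vertex of an on coordinate $k\in\sigma(a)$. Since $z_i$ is off, we have $k\in[D]$ and $a_k=b_k=1$.
\end{proof}

\begin{lemma}\label{lem:challenge}
The insertion in every challenge changes at least $r$ vertices of the MIS.
\end{lemma}
\begin{proof}
Let $\M$ and $\M'$ be the sets before and after the insertion. Some target $v$ is not in $\M'$, and we work in its copy. Guards and vertices of on coordinates are never targets, so the new edge does not change their neighborhoods.

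\smallskip
\noindent\emph{Case 1: $v$ is a vertex of an off coordinate.}
Its $r$ guards are not in $\M$. Their only neighbor is $v$, so they all belong to $\M'$.

\smallskip
\noindent\emph{Case 2: $v$ is a vector vertex, say $v\in A_{i'}$.}
Choose an on coordinate $k\in\sigma(v)$ as follows. If $i'\neq i$, let $k=z_{i'}$. If $i'=i$, then $v$ is not orthogonal to $b$, and we take $k\in[D]$ with $v_k=b_k=1$.

The set $\M'$ contains at most one vertex of the clique $A_{i'}$. If it contains a vertex $a'$, choose $j$ with $\beta_j(a')\neq\beta_j(v)$. Otherwise choose any $j$. Let
\[
 X=\{(k,j,\beta_j(v),h):h\in[r]\}.
\]
All vertices of $X$ are adjacent to $v$, so $X\cap\M=\emptyset$. If $X\subseteq\M'$, we are done.

Otherwise some vertex of $X$ is dominated by a vector vertex $a''\in\M'$. The choice of $j$ gives $a''\notin A_{i'}$. This is impossible if $k=z_{i'}$. Hence $i'=i$, and $a''\in A_{i''}$ for some $i''\neq i$.

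Because the target was chosen from $A_i$, the set $\M$ contains no vertex of $A_{i''}$ in this copy. The selector $z_{i''}$ is on, so its vertices have neighbors only in $A_{i''}$. By maximality they all belong to $\M$. Now $a''\in\M'$ is adjacent to $\ell r\ge r$ of them, and these have left the MIS.
\end{proof}

\subsection{Runtime Analysis}

\begin{lemma}\label{lem:reduction}
Suppose that an algorithm maintains an MIS against an adaptive adversary on graphs with $n\ge n_0$ vertices and at most $m\ge m_0$ edges, where $n$ is polynomial in $D$. Suppose that it has amortized update time $T$ and amortized recourse $R<r/3$. Then, with probability at least $2/3$, all queries can be answered correctly in total time
\[
 \Ot\bigl(n+D^3r^2(T+D)\bigr).
\]
\end{lemma}
\begin{proof}
Pad $G$ with isolated vertices and run the adversary. Building $G$ takes at most $14D^3\ell r$ updates. For each $b$, the adversary switches at most $D$ ordinary coordinates and makes at most $2D$ selector switches. The number of updates outside challenges is therefore at most
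\[
 14D^3\ell r+D^2\cdot3D\cdot4\ell r^2\le Z,\qquad\text{where } Z=26D^3\ell r^2 .
\]
Abort the adversary after its $Z$-th challenge, so that it makes at most $3Z$ updates. Also abort if the algorithm exceeds its time or recourse bound.

With probability at least $2/3$, all reports are correct, the algorithm spends at most $3ZT+\Ot(n)$ time, and its total recourse is at most $3ZR<Zr$. By Lemma~\ref{lem:challenge}, there are then fewer than $Z$ challenges. So the adversary finishes, and its answers are correct by Lemma~\ref{lem:answers}.

The adversary maintains the offending vertices in $\Ot(1)$ time per reported change or switching update. This takes $\Ot(Zr)$ time in total, and $r\le D$. Steps (1)--(3) take $O(D)$ time, and they are executed once per challenge and once more per query. Adding these costs proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that the algorithm exists, and let $\tau=2/3-8\rho/3-\epsilon$. Since $\rho<1/8$, we may decrease $\epsilon$ so that $\tau\ge1/3$.

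Given an OV instance, let $m=\lceil(c'D^3\ell)^{1/(1-\rho)}\rceil$ for a sufficiently large constant $c'$. Let $R=O(m^\rho)$ be the algorithm's recourse bound, and set $r=\lfloor3R\rfloor+1$. Then $m_0\le m$ by the choice of $c'$. For large $D$ we also have $r\le D$, because $\rho<(1-\rho)/3$. Finally, $D\le m^{1/3}\le m^\tau$.

Lemma~\ref{lem:reduction} with $n=n_0$ solves the instance in time
\[
 \Ot\bigl(D^3m^{2\rho+\tau}\bigr)
 =\Ot\bigl(D^{\,3+3(2\rho+\tau)/(1-\rho)}\bigr)
 =\Ot\bigl(D^{\,5-3\epsilon/(1-\rho)}\bigr).
\]
The reduction is combinatorial, so this contradicts Hypothesis~\ref{hyp:ov}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
The upper bound is the better of the counting algorithm and Theorem~\ref{thm:upper} with $\gamma=1$.

For the lower bound, write $h=\min\{n,m^{2/3}\}$. Suppose that an algorithm has recourse $R=n^{o(1)}$ and update time $O(h^{1-\epsilon})$, where $0<\epsilon<1$. Given $D$, choose $n$ so that $h=\Theta(D^{2+\epsilon})$, and set $r=\lfloor3R\rfloor+1=D^{o(1)}$. By~\eqref{eq:size}, for large $D$ we have
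\[
 n_0=D^{2+o(1)}\le h\le n,\qquad m_0=D^{3+o(1)}\le h^{3/2}\le m .
\]
Also $n=O(h^{3/2})=O(D^{4.5})$. Since $(2+\epsilon)(1-\epsilon)<2$, Lemma~\ref{lem:reduction} solves OV in $O(D^{5-\epsilon'})$ time for some $\epsilon'>0$, a contradiction.

For arboricity, delete first the guards and then the vector vertices of $G$. Each has degree $O(D\ell r)$ when deleted, and at most one edge remains afterwards. So the arboricity is always $O(D\ell r)=D^{1+o(1)}$. Update time $\Ot(\alpha^{2-\epsilon})$ then gives the same contradiction, using $n=n_0$.
\end{proof}

The reduction reads $B$ one vector at a time and does not depend on how the MIS algorithm works. Thus any algorithm that beats the bound of Theorem~\ref{thm:lower}, combinatorial or not, would answer online orthogonality queries on $D^2$ stored vectors in $O(D^{3-\epsilon})$ amortized time. The fastest such data structure known to us, due to Larsen and Williams~\cite{LW17}, takes $D^3/2^{\Omega(\sqrt{\log D})}$ time per query.

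\end{document}
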